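\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\Ar}{\mathfrak N}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Last}{\mathit{Last}}
\newcommand{\AW}{\mathrm{AW}[*]}

\title{Nowhere dense graph classes,\\order-invariance, and intractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every nowhere dense class of graphs, first-order logic is stable and has a
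fixed-parameter tractable model checking problem. We show that order-invariant
first-order logic is also stable on every such class, but that its model checking
problem is $\AW$-hard on a subgraph-closed class of locally bounded tree-width.
We also prove, with no complexity assumption, that it is more expressive than
first-order logic on a class of this kind.
\end{abstract}

\section{Introduction}

Adler and Adler~\cite{aa}, building on work of Podewski and Ziegler~\cite{pz}, proved
that a subgraph-closed class of graphs is nowhere dense if and only if it is stable,
and if and only if it does not have the independence property. They proposed to use
such translations to explain why some graph classes are algorithmically tame and
others are not. For first-order logic this programme has succeeded. Frick and
Grohe~\cite{fg} had shown that model checking is fixed-parameter tractable on classes
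of locally bounded tree-width, and Grohe, Kreutzer and Siebertz~\cite{gks} extended
this to all nowhere dense classes. Dreier, M\"ahlmann and
Toru\'nczyk~\cite{dmt24,dmt26} have now identified monadic dependence as the exact
limit of tractability for hereditary classes.

A graph that is stored in a computer comes with a linear order of its vertices. A
formula is \emph{order-invariant} if it may refer to this order, but its truth value
is the same for all orders. Gurevich showed that order-invariant formulas can express
more than plain first-order formulas (see~\cite[Theorem~5.3]{libkin}). His example is
dense, and on sparse structures the evidence has pointed the other way.
Order-invariant formulas are Gaifman local~\cite{gs}. They are no stronger than plain
formulas on trees~\cite{bs} and on classes of bounded tree-depth~\cite{eeh}, and the
same holds for several fragments on classes of bounded degree~\cite{grange,gg}. If
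only a successor relation is used in place of the order, model checking is tractable
on classes of bounded expansion~\cite{ordered}. Eickmeyer and
Kawarabayashi~\cite{ek} pointed out that the known separating examples all contain
large cliques, and raised the two obvious questions about the sparse classes on which
first-order logic is tractable. Does order-invariance add expressive power there?
Does tractability carry over?

We answer both questions for nowhere dense classes, and already for locally bounded
tree-width. Our main result (Theorem~\ref{thm:main}) is that on one subgraph-closed
class of locally bounded tree-width, evaluating order-invariant sentences is as hard
as evaluating first-order sentences on arbitrary graphs. So neither the theorem of
Frick and Grohe nor that of Grohe, Kreutzer and Siebertz extends to order-invariant
logic, unless $\mathrm{FPT}=\AW$. The sentences involved are invariant on all finite
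graphs, not just on the class. We also separate the two logics on a class of locally
bounded tree-width (Theorem~\ref{thm:separation}). In contrast, the theorem of Adler
and Adler does extend: order-invariant formulas are stable on every nowhere dense
class (Theorem~\ref{thm:stable}). For this logic, stability and tractability are
different dividing lines.

The difficulty in the main result is that the order is chosen by an adversary. We
store small numbers as degrees of vertices in a graph of large girth. Two such numbers
can be compared if the two neighbourhoods are suitably interleaved in the order, and
expansion ensures that under every order most of the stored numbers can be compared
with one common yardstick. The adversary can make a few numbers illegible, but cannot
cause any to be misread. An erasure code therefore allows us to recover an arbitrary
word, at only polynomial cost in size.

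Several ingredients are classical. Sparse hypergraphs that show a given pattern under
every order are due to Ne\v set\v ril and R\"odl~\cite{nr}. Placing a small structure
on each neighbourhood of a large graph is Tanner's construction~\cite{tanner}. The
code is the low-degree extension, decoded along lines~\cite{bf,bfls}. The stability
proof orders vertices by distance, an idea of Grohe and Schwentick~\cite{gs}.

\section{Nowhere density and order-invariance}

Structures are finite, and signatures are finite and relational. As in~\cite{aa}, a
\emph{coloured digraph} is a structure whose relations are at most binary. Graph
theoretic terms applied to it refer to its underlying (Gaifman) graph. A
\emph{vertex-coloured graph} is a graph with additional unary predicates. We write
$[n]=\{0,\ldots,n-1\}$, and $A\equiv_k B$ if $A$ and $B$ satisfy the same sentences of
quantifier rank at most~$k$. See~\cite{libkin} for Ehrenfeucht--Fra\"\i ss\'e games
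and~\cite{flumgrohe} for parameterised complexity.

A class $\CC$ is \emph{nowhere dense} if for every $r$ there is an $m$ such that no
member contains as a subgraph the $m$-clique with each edge subdivided exactly $r$
times. It has \emph{locally bounded tree-width} if for every $r$ the balls of radius
$r$ in its members have bounded tree-width. The second property implies the first,
and both are preserved by closing under subgraphs.

\begin{fact}[Ne\v set\v ril, Ossona de Mendez \cite{nom}]\label{fact:wide}
Let $\CC$ be nowhere dense. For every $r$ there is an $s$ such that the following
holds for every $n$. If $X$ is a sufficiently large set of vertices of some
$G\in\CC$, then there is a set $S$ of at most $s$ vertices such that $X\setminus S$
contains $n$ vertices at pairwise distance greater than $r$ in $G-S$.
\end{fact}

A formula $\phi(\bar x)$ with an extra binary symbol $<$ is \emph{order-invariant on
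$\CC$} if for all $A\in\CC$ and $\bar a\in A$, the truth of
$(A,<)\models\phi(\bar a)$ does not depend on the linear order $<$. We then write
$A\models\phi(\bar a)$. If no class is mentioned, we mean invariance on all finite
structures of the signature.

\begin{remark}\label{rem:graphs}
A coloured digraph $A$ can be coded by a graph $A^\flat$. Replace every edge $ab$ of
the underlying graph by a path $a,s_{ab},s_{ba},b$. Attach at least two pendant
vertices to each $a$ and each $s_{ab}$, their number coding the atomic type of $a$ or
of $(a,b)$, respectively. For a fixed signature this preserves locally bounded
tree-width and raises the maximum degree by a constant, and $A\equiv_{2k}B$ implies
$A^\flat\equiv_k B^\flat$. Fixed formulas define $A$ on a subset of $A^\flat$. In any
other graph they also define some coloured digraph, so translation along them takes
order-invariant sentences to order-invariant sentences.
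\end{remark}

We will need a standard form of locality. A coloured digraph is \emph{layered} if it
is partitioned by unary predicates into numbered layers, and adjacent vertices lie in
equal or consecutive layers. A \emph{$k$-window} is an interval of at most
$2^{k+1}+1$ layer numbers.

\begin{lemma}\label{lem:layers}
Let $A$ and $B$ be layered coloured digraphs of the same signature. If the
restrictions of $A$ and $B$ to each $k$-window are $\equiv_k$-equivalent, then
$A\equiv_k B$.
\end{lemma}

\begin{proof}
Duplicator groups the moves into clusters. Suppose the move of round
$i\in\{1,\ldots,k\}$ is in layer $t$. If an earlier move was made at most $2^{k-i}$
layers away, the new move joins its cluster. Otherwise it opens a new cluster, for
which Duplicator starts a fresh game on the window $[t-2^k,t+2^k]$. Each move is
answered in the game of its cluster, and hence in its own layer. A cluster never leaves
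its window. By induction, after round $i$ different clusters are more than $2^{k-i}$
layers apart. So in the end there are no relations between different clusters on
either side, and Duplicator wins.
\end{proof}

The lemma also applies in the presence of a linear order that lists the layers one
after the other, since it is enough to retain the order within each layer.

\section{Stability of order-invariant formulas}

Let $\phi(\bar x,\bar y)$ be order-invariant on $\CC$. It has the \emph{order
property} on $\CC$ if for every $n$ some $G\in\CC$ contains tuples
$\bar a_i,\bar b_i$ ($i\in[n]$) with $G\models\phi(\bar a_i,\bar b_j)$ exactly when
$i<j$. Otherwise it is \emph{stable} on $\CC$. It has the \emph{independence
property} if for every $n$ some $G\in\CC$ contains tuples $\bar a_i$ ($i\in[n]$) and
$\bar b_J$ ($J\subseteq[n]$) with $G\models\phi(\bar a_i,\bar b_J)$ exactly when
$i\in J$.

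\begin{theorem}\label{thm:stable}
Let $\CC$ be a nowhere dense class of coloured digraphs. Every formula that is
order-invariant on $\CC$ is stable on $\CC$.
\end{theorem}

\begin{proof}
Suppose not. Concatenating $\bar a_i$ and $\bar b_i$, we get a formula $\psi$ that is
invariant on $\CC$, and arbitrarily long sequences of tuples $\bar c_i$ in members $G$
of $\CC$, such that $G\models\psi(\bar c_i,\bar c_j)$ exactly when $i<j$. Regard
$\psi$ as a sentence by naming its arguments with singleton predicates. Let $k$ be the
quantifier rank of this sentence, $W=2^k$ and $\rho=4W+2$.

We thin out the sequence, one coordinate at a time. Pass to a subsequence on which the
coordinate is constant or injective. In the first case delete its value from $G$, and
in the second apply Fact~\ref{fact:wide} with $r=4\rho+2$. Altogether a set $S$ of
bounded size is deleted. Discard the tuples that have a non-constant entry in $S$.
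In $G-S$, each vertex is now within distance $2\rho+1$ of at most one entry from each
coordinate. So we can greedily select arbitrarily many tuples such that the balls
$B_i$ of radius $\rho$ around $\bar c_i\setminus S$ in $G-S$ are pairwise disjoint and
non-adjacent.

Record the relations to the elements of $S$ by unary predicates. Expand each $B_i$ by
an arbitrary linear order and by predicates for the entries of $\bar c_i$ and for the
distance from them. The signature is bounded, so we can keep $4W+2$ tuples whose
expanded balls are $\equiv_k$-equivalent. Renumber them by $I=\{1,\ldots,4W+2\}$,
preserving their order.

Let $\beta$ be the natural order of $I$. Let $\alpha$ be the order obtained from it by
exchanging $2i-1$ and $2i$ for all $i\leq W$, and $\alpha'$ the one obtained by doing
so for all $i\leq W+1$. With $u=2W+1$ and $v=2W+2$ we have
\begin{equation}\label{eq:index}
(I,\alpha,u,v)\cong(I,\alpha',v,u)\qquad\text{and}\qquad
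(I,\alpha,\beta)\equiv_k(I,\alpha',\beta).
\end{equation}
The second statement holds because both sides consist of at least $2^k$ exchanged
pairs followed by at least $2^k$ unexchanged pairs.

For $t\leq\rho$, let layer $t$ consist of the vertices at distance $t$ from the kept
tuples in $G-S$. Let layer $\rho+1$ be the rest of $G-S$. Define an order $<$ on $G$
that lists $S$ and then the layers in turn. On $S$ and on the last layer it is
arbitrary. Any other layer $t$ is sorted first by the index of the ball, using
$\alpha$ if $t\leq 2W+1$ and $\beta$ otherwise, and then by the order of that ball.
Define $<'$ in the same way, with $\alpha'$ in place of $\alpha$.

Compare $(G,<,\bar c_u,\bar c_v)$ with $(G,<',\bar c_v,\bar c_u)$. On a $k$-window
that contains the last layer, they are identical. A $k$-window that contains layer~0
does not involve $\beta$, and any other $k$-window does not involve the two named
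tuples. In these two cases Duplicator wins on the window by choosing the ball
according to the appropriate part of~\eqref{eq:index}, and the vertex according to the
equivalence of the balls. By Lemma~\ref{lem:layers}, and with the identity on $S$, the
two structures are $\equiv_k$-equivalent. Invariance now gives
$G\models\psi(\bar c_u,\bar c_v)\leftrightarrow\psi(\bar c_v,\bar c_u)$, a
contradiction.
\end{proof}

\begin{corollary}
For a subgraph-closed class $\CC$ of graphs, the following are equivalent.
\begin{enumerate}
\item $\CC$ is nowhere dense.
\item Every order-invariant formula is stable on $\CC$.
\item No order-invariant formula has the independence property on $\CC$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:stable} gives $1\Rightarrow2$. The independence property implies the
order property, so $2\Rightarrow3$. By~\cite{aa}, $3\Rightarrow1$ holds already for
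formulas without~$<$.
\end{proof}

\section{Graphs of large girth}

We now prepare the hardness result. The first tool is an explicit family of expanders.

\begin{fact}[Lubotzky, Phillips, Sarnak \cite{lps}]\label{fact:lps}
Let $p,q\equiv1\pmod 4$ be primes with $q>p^8$. In time polynomial in $q$ one can
construct a $(p+1)$-regular bipartite graph $X(p,q)$ with $Q=q(q^2-1)/2$ vertices on
each side, of girth at least $2\log_p q$, whose biadjacency matrix has second singular
value at most $2\sqrt p$.\footnote{If the graph of~\cite{lps} is not bipartite, we
take its bipartite double cover.}
\end{fact}

\begin{remark}\label{rem:sampler}
Put $M=p+1$ and let $I$ be a set of $\mu Q>0$ vertices on the right side. Summing over
the left side, the singular value bound gives
$\sum_v(|N(v)\cap I|-\mu M)^2\leq4M\mu Q$. Hence at most $16Q/(\mu M)$ left vertices
have fewer than $\mu M/2$ neighbours in $I$.
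\end{remark}

To combine several such graphs we use a switching argument in the manner of Erd\H os
and Sachs~\cite{es}.

\begin{lemma}\label{lem:matching}
Let $g,\Delta\geq2$, and let $G$ be a graph of girth greater than $g$ and maximum
degree less than $\Delta$. Let $X,Y$ be disjoint vertex sets with
$|X|=|Y|>4\Delta^{g+1}$. In polynomial time one can add a perfect matching of new
edges between $X$ and $Y$ so that the girth remains greater than $g$.
\end{lemma}

\begin{proof}
Suppose a partial matching has been added and $x\in X$, $y\in Y$ are unmatched. Let
$B$ be the set of vertices within distance $g$ of $\{x,y\}$ in the current graph, so
$|B|\leq2\Delta^{g+1}$. If $Y\setminus B$ has an unmatched vertex, join it to $x$.
Otherwise the matching has more than $|B|$ edges, and one of them, $x'y'$ with
$x'\in X$, avoids $B$. Replace it by $xy'$ and $x'y$. A new cycle contains either an
old path from $\{x,y\}$ to $\{x',y'\}$, or an old path from $x'$ to $y'$ other than the
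removed edge. Such a path has length at least $g$, so the cycle is longer than $g$. In
both cases the matching has grown.
\end{proof}

The next lemma is a variant of the probabilistic construction in~\cite{nr}. A
\emph{transversal} of $a$ disjoint sets is an $a$-element set that meets each of them.
Families of sets may have repeated members.

\begin{lemma}\label{lem:net}
Let $m\geq2$ and $M\geq(8m)^{4m^2}$. There is a family $\KK$ of at most $M^2$ subsets
of $[M]$, of sizes between $1$ and $m$, with the following properties.
\begin{enumerate}
\item The incidence graph of $\KK$ has girth greater than $m$.
\item For $1\leq a\leq m$, any $a$ disjoint subsets of $[M]$ of size at least
$M/(8m)$ have more than $mM$ transversals in $\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=16(8m)^{m+1}$. For each $a\leq m$ choose $tM$ tuples from $[M]^a$,
independently and uniformly. These are $mtM\leq M^2$ tuples in all. For fixed sets
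$Z_1,\ldots,Z_a$ as in~2, the expected number of chosen tuples in
$Z_1\times\cdots\times Z_a$ is at least $128mM$. By Chernoff's bound the number is
below $64mM$ with probability at most $e^{-16mM}$. There are at most $m(m+1)^M$
choices of $a$ and the sets, so with probability greater than $1/2$ this happens for
none of them.

Consider the incidence multigraph, in which a repeated entry gives a cycle of length~2.
A cycle of length $2j$ is described by $j$ distinct tuples and two positions in each,
and requires $j$ independent coincidences of probability $1/M$. So the expected number
of cycles of length at most $m$ is at most $\sum_{j=1}^m(m^3t)^j<M/2$. With
probability greater than $1/2$ there are fewer than $M$ of them. Take an outcome with
both properties, delete one tuple from each short cycle, and regard the remaining
tuples as sets.
\end{proof}

\section{Arithmetic and erasure codes}

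Let $\Ar_n=([n],<,\BIT)$, where $\BIT(x,i)$ says that bit $i$ of $x$ is~1. Addition
and multiplication are first-order definable in $\Ar_n$, uniformly in
$n$~\cite[Section~1.2]{immerman}. A word $w\in\{0,1\}^n$ is regarded as a unary
predicate on $\Ar_n$.

\begin{fact}[essentially Nepomnja\v s\v ci\u\i\ \cite{nep}]\label{fact:logspace}
Fix a language decidable in logarithmic space and a constant $e$. One first-order
formula decides in $\Ar_{2^L}$, for all large $L$, whether a definable word of length
at most $L^e$ belongs to the language.
\end{fact}

Indeed, a configuration has $O(\log L)$ bits, so one element can list
$\lceil\sqrt L\rceil+1$ configurations. Reachability in $T\lceil\sqrt L\rceil$ steps
is therefore definable from reachability in $T$ steps, and a constant number of
iterations covers the running time $L^{O(1)}$.

The following lemma splits a word into logarithmically short \emph{records}, any three
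quarters of which suffice to define it.

\begin{lemma}\label{lem:code}
There are a constant $c$, a sentence $\delta$ and a formula $\gamma(i)$ with the
following property. Let $n$ be sufficiently large and $L=\lceil\log_2n\rceil$. From
$w\in\{0,1\}^n$ one can compute in polynomial time a set
$\Rec(w)\subseteq[2^L]^c$, whose size is at least $n$ and depends only on $n$, such
that:
\begin{enumerate}
\item The first entry of every record is $n-1$. All elements of $[2^L]$ occur equally
often as second entries.
\item If $Y\subseteq\Rec(w)$ and $|Y|\geq\frac34|\Rec(w)|$, then
$(\Ar_{2^L},Y)\models\delta$.
\item If $Y\subseteq\Rec(w)$ and $(\Ar_{2^L},Y)\models\delta$, then $\gamma$ defines
$w$ in $(\Ar_{2^L},Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\lceil\log_2L\rceil$, $h=2^b$ and $s=\lceil L/b\rceil$. Let $F$ be the smallest
prime field with more than $4sh$ elements, so $|F|=O(L^2)$. Identify each
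$i\in[2^L]$ with its vector of digits to base $h$, an element of $[h]^s\subseteq F^s$.
Pad $w$ with zeros to a function on $[h]^s$, and let $f\colon F^s\to F$ be the
polynomial of degree less than $h$ in each variable that extends it. The records are
\[
(n-1,\;y,\;x,\;f(x))\qquad\text{for }y\in[2^L]\text{ and }x\in F^s.
\]
Here $(x,f(x))$ is written as $s+1$ blocks of $\lceil\log_2|F|\rceil$ bits. These are
$O(L)$ bits, which fit into a constant number of entries. The claims on size and
running time, and property~1, are immediate.

Call $x$ \emph{known} if it occurs in a record from $Y$. Let $\delta$ say that every
$i\in[2^L]$ lies on a line of $F^s$ with at least $sh$ known points. Under the
hypothesis of~2, at least half of the points other than $i$ are known. The lines
through $i$ partition these points, so one of them has at least $(|F|-1)/2\geq sh$
known points.

The restriction of $f$ to a line has degree less than $sh$. So interpolation from $sh$
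known points of any line through $i$ gives the true value $f(i)$. Let $\gamma(i)$ say
that on some line through $i$ it gives~1. This yields~3.

Both conditions are first-order. The numbers $b,h,s,|F|$ are definable. Points and
directions are tuples of bounded length, whose coordinates can be extracted with
$\BIT$. The list of known values along a line is thus a definable word of length
$L^{O(1)}$. Counting its entries and evaluating Lagrange's formula modulo $|F|$ take
space $O(\log|F|)$, so Fact~\ref{fact:logspace} applies.
\end{proof}

\section{Decoding with an arbitrary order}

Let $w$ be a word of length $N$, where $N$ is sufficiently large. We construct a
vertex-coloured graph $R(w)$, using a constant $d$ that will be fixed in a moment.

Put $n_0=N$ and $n_{j+1}=c\lceil\log_2n_j\rceil$. A record of a word of length $n_j$
is itself a word of length $n_{j+1}$. So we can form a tree of depth $d$ whose root is
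labelled $w$, and in which the children of a node labelled $u$ are labelled with the
records of $u$, one child for each. Nodes on the same level have equally many
children. The number $\Lambda$ of leaves satisfies $N\leq\Lambda\leq N^{O(1)}$. Let
$m=2^{n_d}$. The \emph{value} of a leaf is the number $a\in\{1,\ldots,m\}$ such that
its label is the binary expansion of $a-1$.

All primes chosen below are congruent to 1 modulo~4. For large $x$ there is such a
prime between $x$ and $2x$. Let $p$ be the least one with $M:=p+1\geq(8m)^{4m^2}$.
Find a family $\KK$ as in Lemma~\ref{lem:net} by exhaustive search. Let $p'$ be the
least one with $M':=p'+1>320\,m\,2^m|\KK|$. The numbers $M,|\KK|,M'$ and the time for
the search are bounded by an iterated exponential of $n_d$ whose height does not depend
on $d$. On the other hand $n_d$ is of the order of the $d$-fold iterated logarithm of
$N$. We fix $d$ so that all these quantities are at most $\log N$ for large $N$. Then
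$m\leq\log\log N$, and $m$ tends to infinity with $N$. We may assume $m\geq4^d$.
Finally let $q$ be the least prime with $Q:=q(q^2-1)/2\geq\Lambda$. Then
$Q\leq10\Lambda$.

The graph $R(w)$ consists of the following parts.
\begin{itemize}
\item The tree, without its root and without its labels.
\item The $Q$ right vertices of $X(p,q)$, which we call \emph{points}.
\item A \emph{star} $(v,\kappa)$ for every left vertex $v$ of $X(p,q)$ and every
$\kappa\in\KK$. We identify the neighbourhood of $v$ with $[M]$ and join $(v,\kappa)$
to the points that correspond to $\kappa$. Its \emph{size} is $|\kappa|$. Stars of
size $m$ are called \emph{rulers}. The vertex $v$ itself is not part of $R(w)$.
\item For each $a\in\{1,\ldots,m\}$, a set of $Q$ \emph{counters of value $a$}. It is
joined by a perfect matching to the leaves of value $a$, supplemented by dummy
vertices to make up the number $Q$.
\item For each $\kappa\in\KK$, a copy of $X(p',q)$. Its left side is joined by a
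perfect matching to the counters of value $|\kappa|$, and its right side to the stars
of the form $(v,\kappa)$.
\end{itemize}
The colours mark the $d$ levels of the tree, the points, stars, rulers and counters,
and the left and right vertices of the copies of $X(p',q)$. They do not record $a$ or
$\kappa$, so the signature is fixed. A counter \emph{sees} a star if they are joined by
a path of length~3 whose middle edge lies in a copy of $X(p',q)$. This relation is
definable, and a counter of value $a$ sees only stars of size $a$.

\begin{lemma}\label{lem:girth}
The maximum degree of $R(w)$ is $(\log N)^{O(1)}$. The matchings can be chosen in
polynomial time so that the girth of $R(w)$ is greater than $m$.
\end{lemma}

\begin{proof}
A node other than the root has at most $(2n_1)^c$ children. All remaining degrees are
bounded by a polynomial in $M$, $|\KK|$ and $M'$.

Both expanders have girth $\Omega(\log N/\log\log N)$, which exceeds $m$. Consider a
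cycle of points and stars. If all its stars belong to the same $v$, it is a cycle in
the incidence graph of $\KK$. Otherwise replace each maximal run of stars with the
same $v$, together with the points between them, by the vertex $v$. The result is a
closed non-backtracking walk in $X(p,q)$ that is no longer than the cycle. In both
cases the length exceeds $m$. So the girth is greater than $m$ before the matchings are
added. Since $(\log N)^{O(m)}=N^{o(1)}$ and $Q\geq N$, we can add them one at a time
by Lemma~\ref{lem:matching}.
\end{proof}

Now let $<$ be any linear order on $R(w)$. A ruler with points $z_0<\cdots<z_{m-1}$
determines $m$ \emph{cells}. Cell $i$ consists of the points $z$ with
$z_i\leq z<z_{i+1}$, where the last cell has no upper bound. A star \emph{traces} the
set $J\subseteq[m]$ if its points form a transversal of the cells with indices in $J$.
In that case its size is $|J|$. A counter of value $a$ is \emph{complete} if for every
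$J\subseteq[m]$ of size $a$ it sees a star that traces $J$.

\begin{lemma}\label{lem:ruler}
For every linear order on $R(w)$ there is a ruler for which fewer than
$4^{-d}\Lambda$ counters are incomplete.
\end{lemma}

\begin{proof}
Cut the points into consecutive intervals $I_0,\ldots,I_{2m-1}$, each of size at least
$Q/(4m)$. Call a left vertex of $X(p,q)$ \emph{balanced} if it has at least $M/(8m)$
neighbours in every interval. By Remark~\ref{rem:sampler}, at most
$128m^2Q/M\leq Q/2$ left vertices are not balanced. If $v$ is balanced, then by
Lemma~\ref{lem:net} any non-empty selection of at most $m$ intervals has a transversal
among the stars $(v,\kappa)$. Take a ruler that is a transversal of
$I_0,I_2,\ldots,I_{2m-2}$. Its cell $i$ contains $I_{2i+1}$.

Let $\emptyset\neq J\subseteq[m]$. For every balanced $v$ some star $(v,\kappa)$
traces $J$. Hence there is a single $\kappa$, of size $|J|$, such that at least
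$Q/(2|\KK|)$ of the stars $(v,\kappa)$ trace $J$. Apply Remark~\ref{rem:sampler} to
the copy of $X(p',q)$ for this $\kappa$. At most $32|\KK|Q/M'$ counters of value $|J|$
see none of these stars. Summing over $J$, the number of incomplete counters is at most
\[
2^m\cdot\frac{32|\KK|Q}{M'}<\frac{Q}{10m}\leq4^{-d}\Lambda.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:decode}
There is a polynomial-time map $w\mapsto R(w)$, from sufficiently long words to
vertex-coloured graphs of a fixed signature, such that the girth of $R(w)$ tends to
infinity with $|w|$ and the following holds. From every first-order sentence $\psi$
one can compute a sentence $\psi'$, of quantifier rank linear in that of $\psi$, such
that for all $w$ and every linear order $<$ on $R(w)$,
\[
(R(w),<)\models\psi'\quad\Longleftrightarrow\quad(\Ar_{|w|},w)\models\psi.
\]
\end{theorem}

\begin{proof}
With a ruler as parameter we define, for $j=d,d-1,\ldots,0$, an interpretation of
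$\Ar_{n_j}$, a set of \emph{legible} nodes on level $j$, and the label of each legible
node as a predicate on $\Ar_{n_j}$. Along the way we subject the ruler to $d+1$
first-order tests. We verify two things.
\begin{itemize}
\item[(S)] For every ruler that passes the tests, the interpretations and the labels
of all legible nodes are correct.
\item[(C)] The ruler of Lemma~\ref{lem:ruler} passes the tests, and for this ruler the
proportion of illegible nodes on level $j$ is less than $4^{-j}$.
\end{itemize}

\emph{The leaves.} The points of the ruler form a copy of $([m],<)$. Consider first the
ruler of Lemma~\ref{lem:ruler}. As $4^{-d}\Lambda<Q$, there is a complete counter of
every value. So every non-empty subset of $[m]$ is traced, and quantification over
stars simulates quantification over subsets of $[m]$. Moreover, two non-empty subsets
have the same size if and only if they are traced by stars seen by a common counter.

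With these means we can define $\BIT$. We have $x+y=z$ if $x\leq z$ and the intervals
$[0,y)$ and $[x,z)$ have the same size. The powers of two form the least set that
contains 1 and is closed under doubling, as far as doubling is defined. Among them,
$2^i$ is the one whose set of predecessors has the same size as $[0,i)$. The multiples
of $2^{i+1}$ form the least set that contains 0 and is closed under adding $2^i$ twice.
Finally $\BIT(x,i)$ holds if $x=y+2^i+z$ for such a multiple $y$ and some $z<2^i$.

For an arbitrary ruler, our first test is that this formula defines the true relation
$\BIT$. This is a first-order condition: 0 has no bits set, and the bits of $x+1$ arise
from those of $x$ by the carry rule. If the test is passed, we have $\Ar_m$ and its
definable initial segment $\Ar_{n_d}$. A leaf is legible if its counter sees a star
that traces an initial segment $[a]$. Then $a$ is the size of the star and hence the
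value of the leaf, whatever the ruler, and the label consists of the bits of $a-1$.
This proves~(S). A leaf with a complete counter is legible, and distinct leaves have
distinct counters. This proves~(C).

\emph{From level $j+1$ to level $j$.} Let $L=n_{j+1}/c$. The label of a legible node on
level $j+1$ consists of $c$ blocks of $L$ bits. We let a pair of legible nodes
represent the $L$-bit number obtained by adding their second blocks bitwise modulo~2.
The test is that the set of represented numbers is non-empty and closed under changing
one bit.\footnote{This is the test for a full power set used in Gurevich's example.}
It is passed exactly when all of $[2^L]$ is represented. Equality and order of
represented numbers are defined bit by bit. Further, $\BIT(x,i)$ holds if there is a
position $i'<L$ in $\Ar_{n_{j+1}}$ that has the same binary digits as $i$ and at which
$x$ has a~1. So we have an interpretation of $\Ar_{2^L}$. In it the label of each
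legible node on level $j+1$ is a definable $c$-tuple. The first entry of any such label
is $n_j-1$, which defines the initial segment $\Ar_{n_j}$.

For a node $x$ on level $j$, let $Y_x$ be the set of labels of its legible children. It
is definable from $x$. (The root is not a vertex, but its children are simply all nodes
on level~1.) Call $x$ legible if $(\Ar_{2^L},Y_x)\models\delta$, and define its label
by $\gamma$. By induction $Y_x$ consists of true records of the label of $x$, so~(S)
follows from Lemma~\ref{lem:code}(3).

For~(C), less than a quarter of the nodes on level $j+1$ are illegible. By
Lemma~\ref{lem:code}(1), the second blocks of the legible ones cover more than half of
$\{0,1\}^L$. Such a set meets each of its translates, so the test is passed. By
Lemma~\ref{lem:code}(2), more than a quarter of the children of an illegible node are
illegible. Hence the proportion of illegible nodes grows by a factor of at most~4.

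\emph{The sentence.} Let $\psi'$ say that there is a ruler which passes all tests, for
which the root is legible, and for which $\psi$ holds in $\Ar_{n_0}$ expanded by the
label of the root. By~(C), every order has a ruler with the first two properties.
By~(S), every such ruler yields $(\Ar_N,w)$. The interpretation is fixed, so the
quantifier rank grows linearly.
\end{proof}

Since $\BIT$ has the independence property, the proof also shows that however we order
the graphs $R(w)$, the resulting class has the independence property. No further
colours are needed for this.

\section{Intractability}

The sentences $\psi'$ are invariant on the graphs $R(w)$, but have no reason to be
invariant elsewhere. To repair this we attach to $R(w)$ a computation which verifies
it, in the style of Trakhtenbrot's theorem. Some care is needed to keep the balls
tree-like and to exclude vertices that the computation never inspects.

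\begin{lemma}\label{lem:certificate}
Let $w\mapsto R(w)$ be any computable map from sufficiently long words to non-empty
vertex-coloured graphs of a fixed signature, such that the girth of $R(w)$ tends to
infinity with $|w|$. There are coloured digraphs $S(w)$ of a larger signature, a
first-order sentence $\chi$, and a definable subset called the \emph{output}, with the
following properties.
\begin{enumerate}
\item $S(w)\models\chi$, and the output of $S(w)$ induces $R(w)$.
\item In every finite model of $\chi$, the output induces a copy of some $R(w)$.
\item The structures $S(w)$ have locally bounded tree-width, and the maximum degree of
$S(w)$ exceeds that of $R(w)$ by at most~$4$.
\item If $R(w)$ is computable in polynomial time, then so is $S(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a deterministic machine with one head on a finite tape, whose ends it can
detect. Some cells are \emph{vertex cells}, and on these a vertex-coloured graph $G$ is
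given. Every cell has an input symbol, a work symbol, a \emph{probe} flag that the
head may set or clear, and a \emph{visited} flag that is set for good once the head has
been there. The head can also read the colours of its cell, and whether that cell has a
neighbour in $G$ whose probe flag is set.

The machine sweeps the whole tape and reads a word $w$ from the input symbols. It
computes $R(w)$, rejecting if $w$ is too short or the space does not suffice. By
probing one vertex cell at a time, it then checks that numbering the vertex cells from
left to right is an isomorphism from $G$ to $R(w)$. If so, it accepts.

Given $w$, take a tape with input $w$ and $G=R(w)$ on which the machine accepts, with
at least $|w|$ other cells between consecutive vertex cells. Let $S(w)$ consist of one
copy of this tape for every configuration of the run. Each copy carries the tape
successor $T$, the graph $G$, and unary \emph{labels} for symbols, flags, head and
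state. A relation $\Next$ joins each cell to the same cell in the following copy.
Predicates $\First$ and $\Last$ mark the first and last copy. The output is the set of
vertex cells in $\Last$. The sentence $\chi$ says the following.
\begin{itemize}
\item[(i)] $T$ is a partial injection, and $G$ is a vertex-coloured graph on the vertex
cells. No edge of $T$ or $G$ enters or leaves $\First$ or $\Last$. The relation $\Next$
is a bijection from the complement of $\Last$ to the complement of $\First$, and an
isomorphism with respect to $T$, the vertex cells and $G$.
\item[(ii)] Every element has exactly one label. Exactly one element of $\First$
carries a head. It is in the initial state and has no $T$-predecessor. On $\First$, all
work symbols are blank and all flags are clear.
\item[(iii)] The label of $\Next(x)$ results by the transition rule from what can be
read at $x$ and its $T$-neighbours. In particular it equals the label of $x$ if none of
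these carries a head.
\item[(iv)] All elements of $\Last$ are visited, and one of them carries a head in the
accepting state.
\end{itemize}
Property~1 is clear. So is~4, as a tape of polynomial length then suffices.

Consider a finite model of $\chi$. By~(i) and finiteness, following $\Next$ gives a
bijection from $\First$ to $\Last$. The $T$-component $C$ of $\First$ that carries the
head is a path. Any other $T$-component of $\First$ carries no head. By~(iii) neither
do its successive images, so they are never visited, contrary to~(iv). Hence
$\First=C$. The successive images of $C$ are copies of one tape with one graph $G$, and
the final one is $\Last$. By (ii)--(iv) they record an accepting run. This proves~2.

For~3, let $R^+$ be the graph formed by $R(w)$ and the tape. A cycle that uses the tape
is longer than $|w|$, so the girth of $R^+$ tends to infinity as well. The underlying
graph of $S(w)$ is the Cartesian product of $R^+$ with a path, which gives the degree
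bound. Fix $r$. For all but finitely many $w$, every ball of radius $r$ lies in the
product of a tree with a path of at most $2r+1$ vertices, and so has tree-width at most
$4r+1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a subgraph-closed class $\CC$ of graphs of locally bounded tree-width, hence
nowhere dense, on which model checking for order-invariant first-order logic is
$\AW$-hard. More precisely, there are a polynomial-time map $H\mapsto G_H$ from all
graphs to $\CC$, and a computable map $\phi\mapsto\phi^*$ on sentences, such that:
\begin{enumerate}
\item $\phi^*$ is order-invariant on all finite graphs, and its quantifier rank is
linear in that of $\phi$.
\item $H\models\phi$ if and only if $G_H\models\phi^*$.
\item The maximum degree of $G_H$ is polylogarithmic in its number of vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
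For a graph $H$ on $[n]$, let $w_H$ consist of $1^n0$, the adjacency matrix of $H$, and
a fixed number of zeros that makes the word sufficiently long. Then $H$ is uniformly
definable in $(\Ar_{|w_H|},w_H)$. Translate $\phi$ accordingly to a sentence $\psi$,
and let $\psi'$ be as in Theorem~\ref{thm:decode}. Apply Lemma~\ref{lem:certificate} to
the map $R$ of that theorem, and consider the conjunction of $\chi$ with the
relativisation of $\psi'$ to the output.

Where $\chi$ fails, the conjunction is false under every order. Where $\chi$ holds, the
output is some $R(w)$, and the truth value is again independent of the order. So the
conjunction is order-invariant. It holds in $S(w_H)$ exactly when $H\models\phi$. Let
$\phi^*$ be its translation by Remark~\ref{rem:graphs}, let $G_H=S(w_H)^\flat$, and let
$\CC$ consist of the subgraphs of the graphs $G_H$. Locally bounded tree-width and the
degree bound follow from Lemmas~\ref{lem:girth} and~\ref{lem:certificate}. Finally,
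first-order model checking on all graphs is $\AW$-complete~\cite{flumgrohe}.
\end{proof}

The obstacle is not merely that invariance is undecidable, or that a translation to
plain first-order logic might be hard to compute. It is present for individual
sentences.

\begin{corollary}
Assume the exponential time hypothesis. For every $e$ there is an order-invariant
sentence that cannot be evaluated in time $O(n^e)$ on the $n$-vertex graphs of $\CC$.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:main} gives one exponent $e'$ such that for every $k$,
cliques of size $k$ can be detected in arbitrary graphs in time $O(n^{e'})$.
Three-colourability of a $\nu$-vertex graph reduces to finding a $k$-clique among
$k\cdot3^{\lceil\nu/k\rceil}$ partial colourings. It could therefore be decided in time
$O(2^{\varepsilon\nu})$ for every $\varepsilon>0$, contrary to the
hypothesis~\cite{ipz}.
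\end{proof}

By comparison, every plain first-order sentence can be evaluated on $\CC$ in time
$O(n^{1+\varepsilon})$ for every $\varepsilon>0$~\cite{fg}.

\section{Expressive power}

The last corollary separates the two logics only under a complexity assumption. The
same tools give an unconditional separation.

\begin{theorem}\label{thm:separation}
There are a class of graphs of locally bounded tree-width and an order-invariant
sentence that is not equivalent on this class to any first-order sentence.
\end{theorem}

\begin{proof}
We consider bipartite graphs whose sides are marked as points and stars. Let $\theta$
say that there are stars $x,y$ without a common point, such that each of the intervals
into which the points of $x$ cut the order contains either no point or exactly two
points of $y$. Then $y$ has even degree.

For every $m\geq4$ there is a connected such graph $A_m$, of girth greater than $m$, in
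which stars have degree $m$ and points have degree at least $m$, and which for even $m$
satisfies $\theta$ under every order. To see this, take the $m$-element members of a
family from Lemma~\ref{lem:net} as stars. Repeatedly delete a point of degree less than
$m$ together with its stars. Fewer than $mM$ stars are lost, so any $m$ disjoint subsets
of $[M]$ of size at least $M/(8m)$ still have a transversal. For odd $m$ take any
component. For even $m$, extend a given order of the remaining points to $[M]$, cut it
into $2m$ nearly equal intervals, and assign these to $x$ and $y$ in the pattern
$(xyy)^{m/2}x^{m/2}$. Two transversals then witness $\theta$. If the components are
intervals of the order, any witnesses lie in a common component, because $m>2$. So some
component satisfies $\theta$ under every order, and we take it as $A_m$.

Suitable graphs $A_m$ can be found by exhaustive search. The theory of forests with a
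marked bipartition and all degrees infinite is complete. Hence for every $k$ we have
$A_m\equiv_kA_{m+1}$ for all large $m$.

Apply Lemma~\ref{lem:certificate} to $R(w)=A_m\sqcup A_{m+1}$, where $m=2|w|$. On the
output $O$ of $S(w)$, stack $|w|$ further copies of $R(w)$, without tape or labels. A
new binary relation maps each copy, starting with $O$, to the one above it. Mark the
whole stack $Z\supseteq O$ and its top copy $O'$. Finally add a unary predicate $U$ for
one of the two components of $O'$. This gives two structures for each $w$. They have
locally bounded tree-width by the argument for Lemma~\ref{lem:certificate}(3).

Consider the sentence which says the following. The part outside $Z\setminus O$
satisfies $\chi$ and has output $O$. The sets $O$, $O'$ and $U\subseteq O'$ are unions
of components of the bipartite graph on $Z$. The new relation is an isomorphism of
marked bipartite graphs from $Z\setminus O'$ to $Z\setminus O$. And $\theta$ holds in
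$U$. In a finite model of the conditions other than the last, following the new
relation shows $O'\cong O$. Thus $O'\cong A_m\sqcup A_{m+1}$ for some even $m$. Under
every order, $\theta$ then holds in $U$ if and only if $U$ contains the copy of $A_m$.
So the sentence is order-invariant, and it distinguishes the two structures for each
$w$.

Given $k$, let $w$ be long. Take the top $2^{k+1}+1$ copies as layers, starting with
$O'$, and everything else as one more layer. On a $k$-window without $O'$ the two
structures are identical. A $k$-window with $O'$ is the disjoint union of a stack of
copies of $A_m$ and a stack of copies of $A_{m+1}$. There Duplicator wins by exchanging
the two stacks, using $A_m\equiv_kA_{m+1}$. By Lemma~\ref{lem:layers} the two
structures are $\equiv_k$-equivalent. Remark~\ref{rem:graphs} turns them into graphs.
\end{proof}

\section{Conclusion}

For plain first-order logic on subgraph-closed classes, stability accounts for
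tractability. For order-invariant logic it does not. Stability still holds on exactly
the nowhere dense classes, but one of these is as hard as the class of all graphs. The
proofs show why both can be true. An order can be chosen so as to hide the identity of
a few given tuples, and this is all that stability asks for. In our graphs no order can
hide information that is spread redundantly over the whole structure, and a sentence
needs nothing more.

The construction depends on unbounded average degree, so it says nothing about planar
graphs or classes of bounded degree. It would be interesting to know how slowly the
density of shallow minors can grow in a hard class, and whether there is a model
theoretic property that singles out the subgraph-closed classes on which
order-invariant model checking is tractable.

\end{document}
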